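# Hereditary species over an arbitrary base, and the universal decomposition space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlier showed that every hereditary species gives a monoidal decomposition space. We strengthen this to an equivalence of ∞-categories, valid over every symmetric monoidal decomposition space whose monoid of edges is free. This gives converses to the theorems of Carlier and of Cebrian–Forero. We then construct a universal base, over which every such decomposition space comes from a unique hereditary species. As a corollary we prove the Gálvez–Kock–Tonks conjecture. We also extend Carlier's comodule bialgebra to all operadic bases.

## 1. Introduction

### Previous results

A *hereditary species* [Sc] is a functor $H$ on the category $\mathbb S_p$ of finite sets and partially defined surjections. Carlier's main theorem [Ca] associates to $H$ a monoidal decomposition space whose incidence bialgebra is Schmitt's. It has a culf map to the fat nerve $\mathbf S$ of the category of finite sets and surjections. It depends only on the restriction of $H$ to the full subcategory $\mathbb S_p^+$ of non-empty sets. Carlier also constructs a comodule bialgebra from $H$.

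Cebrian and Forero [CF] extended both results to posets. Their main case replaces $\mathbf S$ by the decomposition space $\mathbf K$ of connected posets and contractions, and $\mathbb S_p^+$ by the category $\mathbb K_p$ of partially defined contractions. These are all constructions in one direction, over particular bases.

Without monoidal structures, Kock–Spivak [KS] and Hackney–Kock [HK] classified the culf maps into a fixed decomposition space. Gálvez-Carrillo, Kock and Tonks [GKT3, §5.4] conjectured that the space of culf maps from any complete decomposition space to their decomposition space of intervals is contractible. They proved that it is connected. Forero [Fo] proved a 1-truncated version in the locally discrete setting. To my knowledge the general conjecture has remained open.

### Definitions

We write $\mathcal S$ for the ∞-category of spaces. All limits, colimits and fibres are homotopical, and $\sum_{a\in A}$ is a colimit over a space $A$. Faces of a simplex $\sigma\in X_n$ are named by their vertices, so $\sigma_{0n}$ is the *long edge*.

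An arrow of $\Delta$ is *active* if it preserves endpoints, and *inert* if it preserves distances. A *decomposition space* is a simplicial space taking active–inert pushouts to pullbacks. It is *complete* if $s_0\colon X_0\to X_1$ is a monomorphism. A simplicial map is *culf* if it is cartesian on active operators, or equivalently on all long-edge maps $X_n\to X_1$, $n\ge0$.

Let $\operatorname{Sym}A=\coprod_k A^k_{h\Sigma_k}$ be the free commutative monoid on a space $A$. We call the points of $A$ *connected*, and the factors of $a_1\otimes\dots\otimes a_k$ its *components*. Following [BS], a map $M\to N$ of commutative monoids is *equifibred* if multiplication gives equivalences of fibres
$$M_{n_1}\times\dots\times M_{n_k}\simeq M_{n_1\otimes\dots\otimes n_k}\qquad(k\ge0).$$

**Definition.** A *factorial decomposition space* is a simplicial commutative monoid $X$ such that:

1. the underlying simplicial space is a decomposition space;
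2. the products $X^k\to X$ are culf, or equivalently the active operators are equifibred;
3. $X_1=\operatorname{Sym}(X_1^c)$ is free.

It is *operadic* if the last vertex of each connected edge is connected. (All $X_n$ are free, by Lemma 2.2.) Let $\mathcal F$ be the ∞-category of factorial decomposition spaces and monoidal maps that are culf and levelwise equifibred.

Conditions 1 and 2 define symmetric monoidal decomposition spaces [GKT1, §9]. Condition 3 makes the incidence bialgebra a polynomial algebra on the connected edges. Both $\mathbf S$ and $\mathbf K$ are factorial and operadic.

The edgewise subdivision $(\operatorname{Sd}X)_n=X([n]^{\rm op}\star[n])$ of a decomposition space is a Segal space [BOORS]. Let $\operatorname{tw}X$ be the ∞-category it presents. Its objects are edges, and an arrow $e\to d$ is a 3-simplex $\sigma$ with $\sigma_{12}=e$ and $\sigma_{03}=d$.

### New results

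**Theorem A.** *Let $X$ be factorial and $T=\operatorname{tw}X$. There is a small ∞-category $\operatorname{Min}(X)$ of minors, whose objects are the connected edges, with*
$$\operatorname{Map}_{\operatorname{Min}(X)}(d,c)\simeq\operatorname*{colim}_{z\in T^{\rm op}}T(c\otimes z,d),$$
*and there is an equivalence*
$$\operatorname{Fun}(\operatorname{Min}(X),\mathcal S)\simeq\mathcal F_{/X},\qquad H\mapsto X^H.$$
*The fibre of $X^H_1\to X_1$ over an edge with components $c_1,\dots,c_k$ is $\prod_iH(c_i)$.*

We call such an $H$ a *hereditary species over $X$*. Set-valued and groupoid-valued species correspond to maps whose fibres are sets and groupoids, respectively.

For edges $u,c,d$, define the following spaces, the first two as fibres of $X_2\to X_1\times X_1$:
$$\operatorname{Quo}(u,c)=\{\sigma:\sigma_{02}=u,\ \sigma_{12}=c\},\qquad L(u,d)=\{\sigma:\sigma_{01}=u,\ \sigma_{02}=d\},$$
$$\operatorname{Res}(d,u)=\sum_{v\in X_0}L(u\otimes s_0v,d).$$

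**Theorem B.**

1. *If $X$ is operadic, every minor is uniquely a quotient of a restriction:*
$$\operatorname{Map}_{\operatorname{Min}(X)}(d,c)\simeq\sum_{u\in X_1^c}\operatorname{Res}(d,u)\times\operatorname{Quo}(u,c).$$
2. *We have $\operatorname{Min}(\mathbf S)\simeq\mathbb S_p^+$ and $\operatorname{Min}(\mathbf K)\simeq\mathbb K_p$. The constructions of Carlier and Cebrian–Forero are the groupoid-valued parts of the resulting equivalences*
$$\operatorname{Fun}(\mathbb S_p^+,\mathcal S)\simeq\mathcal F_{/\mathbf S},\qquad\operatorname{Fun}(\mathbb K_p,\mathcal S)\simeq\mathcal F_{/\mathbf K}.$$
3. *Carlier's construction is fully faithful even as a functor $\operatorname{Fun}(\mathbb S_p^+,\mathcal S)\to\mathcal F$.*
4. *Every finite homotopy type is a mapping space of $\operatorname{Min}(X)$ for some factorial simplicial groupoid $X$ whose active operators have finite discrete fibres.*

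Part 4 shows that ∞-categories are needed in Theorem A even for combinatorial bases.

**Theorem C.** *There is a full subcategory $\mathcal I\subset\mathcal F$ such that the restricted Yoneda functor identifies $\mathcal F$ with the presheaves on $\mathcal I$ that are non-empty on only a small set of equivalence classes of objects.*

*There is a large factorial decomposition space $\mathbf U$ with $\operatorname{Min}(\mathbf U)\simeq\mathcal I^{\rm op}$ such that, for every $X\in\mathcal F$, the space of culf equifibred monoidal maps $X\to\mathbf U$ is contractible. Thus every factorial decomposition space comes from a unique hereditary species over $\mathbf U$.*

**Corollary (the Gálvez–Kock–Tonks conjecture).** *For every complete decomposition space $X$, the space of culf maps from $X$ to the decomposition space of intervals is contractible.*

**Theorem D.** *Let $X$ be operadic, and let $D$ be the space of connected edges with a marked component of the initial vertex. In the homotopy category of spans of spaces, $D$ is a comodule coalgebra over the incidence bialgebra $X_1$.*

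*If $X$ is locally finite, the symmetric algebra on $\mathbb Q[\pi_0D]$ is a comodule bialgebra over $\mathbb Q[\pi_0X_1]$. Each of Carlier's comodule bialgebras embeds in one of these.*

Carlier's third construction, of strict operadic categories, is not treated here. See [BKW] for the simplicial theory of operadic categories.

**Sources of ideas.** Lemma 3.2 uses the calculus-of-fractions argument of [Ci, §7.2], and its formula has a 1-categorical analogue in [HT]. The formula in B(1) is modelled on the twisted arrow category of an operad [Ho, Bu]. Section 5 uses generic elements as in [We]. Theorem D generalises the action of an operad on its derivative; compare [MS].

## 2. The category $\mathcal F$

**Lemma 2.1** ([BS])**.** *A map $f\colon M\to\operatorname{Sym}B$ is equifibred if and only if it has the form $\operatorname{Sym}(A\to B)$. The functor $\operatorname{Sym}$ identifies $\mathcal S$ with the ∞-category of free commutative monoids and equifibred maps. It preserves and reflects pullbacks.*

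*Proof.* The fibre of $\operatorname{Sym}(A\to B)$ over $b_1\otimes\dots\otimes b_k$ is $\prod A_{b_i}$. This shows that the map is equifibred, and proves the claim about pullbacks.

If $f$ is equifibred and $A=f^{-1}(B)$, the same formula shows that $\operatorname{Sym}A\to M$ is an equivalence on fibres. Finally, $B$ is a union of path components of $\operatorname{Sym}B$. So the monoid maps $\operatorname{Sym}A\to\operatorname{Sym}B$ preserving connected elements form the space $\operatorname{Map}(A,B)$. ∎

Culf maps and equifibred maps are both defined by pullback squares. Hence both classes are closed under composition and base change. Both also satisfy *cancellation*: if $g$ and $gf$ are in the class, so is $f$.

**Lemma 2.2.** *Let $X$ be factorial. Every $X_n=\operatorname{Sym}(X_n^c)$ is free, and a simplex is connected exactly when its long edge is. The slice $\mathcal F_{/X}$ is the full subcategory of simplicial commutative monoids over $X$ spanned by the culf maps that are equifibred in degree 1.*

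*Proof.* For the first assertion apply Lemma 2.1 to the long-edge map.

Let $Y\to X$ be culf and equifibred in degree 1. Then $Y$ is a decomposition space [GKT1, Lemma 4.6], and $Y_1$ is free. Each $Y_n\to X_n$ is a base change of $Y_1\to X_1$, and each active operator of $Y$ is a base change of one of $X$. So $Y\to X$ lies in $\mathcal F$. Fullness follows from cancellation. ∎

**Lemma 2.3.** *Let $X$ be a simplicial space. If each simplex of $X$ lifts along some culf map from a decomposition space, then $X$ is a decomposition space.*

*Proof.* An active–inert square for $X$ is a pullback if and only if it induces equivalences between the fibres of its two active operators. To check this at a given simplex, lift that simplex along a culf map $Z\to X$ from a decomposition space. Culfness identifies the map of fibres with the corresponding one for $Z$, which is an equivalence. ∎

**Proposition 2.4.** *$\mathcal F$ has pullbacks and small colimits. The functor $X\mapsto X_1^c$ preserves both and is conservative.*

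*Proof.* Pullbacks are computed in simplicial commutative monoids, by Lemma 2.2 and base change. They are preserved by Lemma 2.1. A culf map that is an equivalence in degree 1 is an equivalence in every degree, which gives conservativity.

Given a small diagram $(X^i)$ in $\mathcal F$, let $X$ be its colimit in simplicial commutative monoids. After restriction to active operators, Lemma 2.1 identifies the diagram with $\operatorname{Sym}$ of a diagram of spaces $(X^i_n)^c$. Since $\operatorname{Sym}$ is a left adjoint,
$$X_n=\operatorname{Sym}\big(\operatorname*{colim}_i(X_n^i)^c\big),$$
naturally in active operators. So the active operators of $X$ and the maps $X^i\to X$ are equifibred.

The transition maps are culf, so $(X_n^i)^c\to(X_1^i)^c$ is a cartesian natural transformation in $i$. By descent in $\mathcal S$ [HTT, Theorem 6.1.3.9],
$$(X_n^i)^c\simeq X_n^c\times_{X_1^c}(X_1^i)^c.$$
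Thus each $X^i\to X$ is culf. The composites
$$X^{i_1}\times\dots\times X^{i_k}\to X^k\to X$$
are then culf, and every simplex of $X$ lifts along one of them. By Lemma 2.3, $X$ is factorial.

Now let $X\to Y$ be a monoidal map, with $Y$ factorial, whose restrictions to all $X^i$ lie in $\mathcal F$. It preserves connected simplices, since each comes from some $X^i$. Its culfness can therefore be checked on the fibres over connected edges. These fibres are computed in the $X^i$, so $X\to Y$ lies in $\mathcal F$. Hence $X$ is also the colimit in $\mathcal F$. ∎

## 3. Proof of Theorem A

We use three known results.

**(F1)** [HK] For a decomposition space $X$, the functor $\operatorname{tw}$ is an equivalence from culf maps $Y\to X$ to right fibrations over $\operatorname{tw}X$. The fibre over an edge is the fibre of $Y_1\to X_1$. Here we identify right fibrations over the Segal space $\operatorname{Sd}X$ with those over its completion [Bo].

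**(F2)** [Ra] For a symmetric monoidal ∞-category $T$, symmetric monoidal functors $T'\to T$ that are right fibrations correspond to lax symmetric monoidal functors $T^{\rm op}\to(\mathcal S,\times)$. The lax structure is the tensor product on fibres.

**(F3)** [HA, 2.4.3.1–2.4.3.4] Let $\mathcal E$ be the ∞-category of *marked lists* $(t_1,\dots,t_k;i)$, with $t_j\in T$ and $1\le i\le k$. Its arrows are the arrows of $T^\otimes$ whose underlying pointed map preserves the marked position. Let $W$ be the class of those that are inert in $T^\otimes$; such an arrow discards and permutes entries. If $\mathcal C$ has finite coproducts, then lax symmetric monoidal functors $T\to(\mathcal C,\sqcup)$ are equivalent to functors
$$\bar{\mathcal E}:=\mathcal E[W^{-1}]\longrightarrow\mathcal C,$$
naturally in $\mathcal C$. The strong monoidal functors are those taking each family of arrows
$$t_i\xleftarrow{\ \sim\ }(t_1,\dots,t_k;i)\longrightarrow t_1\otimes\dots\otimes t_k\qquad(1\le i\le k)\tag{1}$$
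to a coproduct cocone, for all $k\ge0$. We identify objects of $T$ with lists of length one.

Now let $X$ be factorial and $T=\operatorname{tw}X$. Subdivision and completion preserve finite products [Re], so $T$ is symmetric monoidal.

**Lemma 3.1.** *$\mathcal F_{/X}$ is equivalent to the ∞-category of strong symmetric monoidal functors $T^{\rm op}\to(\mathcal S,\times)$.*

*Proof.* Let $\mathrm{Dcmp}$ consist of decomposition spaces and all simplicial maps. Let $\mathrm{Culf}$ and $\mathrm{RFib}$ be the full subcategories of the arrow categories of $\mathrm{Dcmp}$ and $\mathrm{Cat}_\infty$ on the culf maps and the right fibrations. Their codomain functors are cartesian fibrations.

By (F1), $\operatorname{tw}\colon\mathrm{Culf}\to\mathrm{RFib}$ is a fibrewise equivalence. It preserves cartesian arrows, by the description of fibres in (F1). Hence
$$\mathrm{Culf}\simeq\mathrm{Dcmp}\times_{\mathrm{Cat}_\infty}\mathrm{RFib}.$$
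All functors here preserve finite products, so the same formula holds for commutative monoid objects.

By (F2), monoidal culf maps $Y\to X$ therefore correspond to lax symmetric monoidal functors $T^{\rm op}\to\mathcal S$. Such a functor is strong exactly when $Y_1\to X_1$ is equifibred. Apply Lemma 2.2. ∎

For $c,d\in T$, let $\operatorname{Ctx}(c,d)$ be the ∞-category of *contexts* $(z,\ c\otimes z\to d)$. It is the pullback of $T_{/d}$ along $c\otimes-$. Its classifying space is
$$|\operatorname{Ctx}(c,d)|=\operatorname*{colim}_{z\in T^{\rm op}}T(c\otimes z,d).$$
For a marked list $t=(t_1,\dots,t_k;i)$, put
$$\mathcal Y(t)=\operatorname{Ctx}(c,t_i)\times\prod_{j\ne i}T_{/t_j}.$$
Each slice has a terminal object, so $|\mathcal Y(t)|\simeq|\operatorname{Ctx}(c,t_i)|$.

**Lemma 3.2.** *We have $\operatorname{Map}_{\bar{\mathcal E}}(c,t)\simeq|\mathcal Y(t)|$. Under this equivalence the two arrows in (1) induce the projection $\mathcal Y(t)\to\operatorname{Ctx}(c,t_i)$ and the tensor product $\mathcal Y(t)\to\operatorname{Ctx}(c,t_1\otimes\dots\otimes t_k)$.*

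*Proof.* Let $\pi\colon T^\otimes\to\mathcal E$ prepend a marked entry $c$ to a list. Put
$$G=\operatorname*{colim}_{z\in(T^\otimes)^{\rm op}}\operatorname{Map}_{\mathcal E}(\pi z,-).$$
Then $G(t)=|\mathcal Z(t)|$, where $\mathcal Z(t)$ is the ∞-category of pairs $(z,\ \pi z\to t)$.

Such a pair determines a pointed map $\beta$ from the positions of $z$ to those of $t$. The full subcategory on the pairs with $\beta=\mathrm{id}$ is $\mathcal Y(t)$. Any arrow from a given pair into $\mathcal Y(t)$ lies over $\beta$, so it factors uniquely through the cocartesian arrow $z\to\beta_!z$. Thus $\mathcal Y(t)$ is reflective in $\mathcal Z(t)$. The reflection discards the entries sent to the base point, and tensors together the entries sent to each position.

Adjoint functors induce equivalences of classifying spaces, so $G(t)\simeq|\mathcal Y(t)|$. The description of the reflection shows that the arrows in (1) act on $G$ as stated. In particular $G$ inverts each $t\to t_i$. By two-out-of-three it inverts all of $W$.

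Let $G'\colon\mathcal E\to\mathcal S$ be any functor inverting $W$. The empty list is terminal in $T^\otimes$, and each $\pi z\to\pi\varnothing=c$ lies in $W$. So $G'\pi$ is a constant diagram on a weakly contractible ∞-category, and
$$\operatorname{Nat}(G,G')=\lim_{z\in T^\otimes}G'(\pi z)\simeq G'(c).$$
Therefore $G$ is the functor on $\bar{\mathcal E}$ corepresented by $c$. ∎

**Lemma 3.3.** *If $c$ is connected and $d=d_1\otimes\dots\otimes d_k$ with $k\ge0$, the arrows (1) induce an equivalence*
$$\coprod_i\operatorname{Map}_{\bar{\mathcal E}}(c,d_i)\simeq\operatorname{Map}_{\bar{\mathcal E}}(c,d).$$

*Proof.* By Lemma 3.2 it suffices to show that tensor product gives an equivalence
$$\coprod_i\Big(\operatorname{Ctx}(c,d_i)\times\prod_{j\ne i}T_{/d_j}\Big)\longrightarrow\operatorname{Ctx}(c,d).\tag{2}$$

The slice $T_{/d}$ is presented by the Segal space whose $n$-simplices are the $\sigma\in X_{2n+3}$ with long edge $d$. Its projection to $\operatorname{Sd}X$ sends $\sigma$ to the face $\sigma^\circ$ obtained by deleting the two outer vertices.

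Let $c^{(n)}\in X_{2n+1}$ be the totally degenerate $n$-simplex of $\operatorname{Sd}X$ at $c$. It is connected. So $\operatorname{Ctx}(c,d)$ is presented by the Segal space whose $n$-simplices consist of such a $\sigma$, a component of $\sigma^\circ$, and an identification of that component with $c^{(n)}$.

The product of $X$ is culf, so $\sigma$ is uniquely a product $\sigma_1\otimes\dots\otimes\sigma_k$ of simplices with long edges $d_1,\dots,d_k$. A component of $\sigma^\circ$ is a component of exactly one $\sigma_i^\circ$. Thus (2) is a levelwise equivalence of these Segal spaces. ∎

*Proof of Theorem A.* Let $M\subset\bar{\mathcal E}$ be the full subcategory on the connected edges, and define $\operatorname{Min}(X)=M^{\rm op}$. Lemma 3.2 gives its mapping spaces.

Apply Lemma 3.1, and (F3) with $\mathcal C=\mathcal S^{\rm op}$. They identify $\mathcal F_{/X}$ with the presheaves $F$ on $\bar{\mathcal E}$ for which (1) induces equivalences $F(t_1\otimes\dots\otimes t_k)\simeq\prod F(t_i)$. Call these presheaves *multiplicative*.

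Right Kan extension from $M$ to $\bar{\mathcal E}$ is fully faithful, and is given by
$$(\operatorname{Ran}H)(d)=\operatorname{Nat}\big(\operatorname{Map}_{\bar{\mathcal E}}(-,d)|_M,\ H\big).$$
By Lemma 3.3, $\operatorname{Ran}H$ is multiplicative. Conversely, let $F$ be multiplicative. The unit $F\to\operatorname{Ran}(F|_M)$ is an equivalence at connected edges, hence at all edges. Every object of $\bar{\mathcal E}$ is equivalent to an edge, so the unit is an equivalence. The multiplicative presheaves are thus exactly the right Kan extensions from $M$. The description of the fibres follows from (F1). ∎

Explicitly, $X^H_n=X_n\times_{X_1}X_1^H$. The comultiplication is
$$\Delta(x,h)=\sum_{\sigma_{02}=x}(\sigma_{01},h|_{\sigma_{01}})\otimes(\sigma_{12},h|_{\sigma_{12}}),$$
where $h$ is restricted along the arrows $s_0\sigma$ and $s_2\sigma$ of $T$. Over $\mathbf S$ this is Schmitt's formula.

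## 4. Proof of Theorem B

### Part 1

The Segal space $[n]\mapsto X([0]\star[n])$ [GKT1, Proposition 4.9] presents a symmetric monoidal ∞-category $L$, whose mapping spaces are the spaces $L(u,d)$ of the introduction. The collapse maps $[n]^{\rm op}\star[n]\to[0]\star[n]$ induce a symmetric monoidal functor $j\colon L\to T$. A point $\rho\in\operatorname{Quo}(u,e)$ gives an arrow $\rho^\sharp=s_2\rho\colon e\to u$ in $T$.

Composition gives an equivalence
$$\sum_{u\in X_1}\operatorname{Quo}(u,e)\times L(u,d)\xrightarrow{\ \sim\ }T(e,d),\qquad(\rho,l)\mapsto j(l)\circ\rho^\sharp.\tag{3}$$
Indeed, the decomposition axiom says that $\sigma\mapsto(\sigma_{012},\sigma_{023})$ is an equivalence in the other direction. The degenerate 5-simplex $\sigma_{001223}$ exhibits $\sigma$ as the corresponding composite.

Let $\Phi$ and $\Psi$ be presheaves on $L$ and $T$. A map $\theta\colon\Phi\to j^*\Psi$ induces maps
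$$\sum_{w\in X_1}\operatorname{Quo}(w,z)\times\Phi(w)\longrightarrow\Psi(z).\tag{4}$$
When $\Psi$ is the left Kan extension $j_!\Phi$, these are equivalences: for representable $\Phi$ this is (3), and both sides preserve colimits in $\Phi$. Consequently, if (4) is an equivalence for all $z$, then $\theta$ induces $j_!\Phi\simeq\Psi$.

Fix connected edges $c,d$, and take
$$\Psi(z)=T(c\otimes z,d),\qquad\Phi(w)=\sum_{u\in X_1}\operatorname{Quo}(u,c)\times L(u\otimes w,d),$$
with $\theta(\rho,l)=j(l)\circ(\rho^\sharp\otimes w)$. Then (4) sends $(\rho',\rho,l)$ to $j(l)\circ(\rho\otimes\rho')^\sharp$.

Since $X$ is operadic, a simplex is connected exactly when its last vertex is. Hence $d_0\colon X_2\to X_1$ is equifibred, and only connected $u$ contribute to $\Phi$. So $(\rho,\rho')\mapsto\rho\otimes\rho'$ is an equivalence onto the space of 2-simplices with last edge $c\otimes z$. By (3), the map (4) is an equivalence. Thus $\Psi\simeq j_!\Phi$, and
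$$\operatorname{Map}_{\operatorname{Min}(X)}(d,c)\simeq\operatorname*{colim}_{T^{\rm op}}\Psi\simeq\operatorname*{colim}_{L^{\rm op}}\Phi.$$

The decomposition axiom for $s_0$ says that $\sum_{v\in X_0}L(s_0v,w)$ is contractible for every $w$. So $s_0\colon X_0\to L^{\rm op}$ is cofinal [HTT, Theorem 4.1.3.1]. The last colimit is therefore $\sum_{v\in X_0}\Phi(s_0v)$, which is the stated formula. ∎

### Part 2

Let $(X,\mathbb D)$ be $(\mathbf S,\mathbb S_p^+)$ or $(\mathbf K,\mathbb K_p)$. A connected edge is a non-empty finite set, respectively a non-empty finite connected poset. A connected $n$-simplex is a chain of $n-1$ surjections, respectively contractions. Here a *contraction* is a monotone surjection with connected convex fibres such that every cover in the target lifts to a cover. An arrow of $\mathbb D$ is a span $V\hookleftarrow U\twoheadrightarrow W$, with $U$ convex in the poset case.

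An arrow of $T$ into a connected edge $V$ is a chain $V\twoheadrightarrow V'\twoheadrightarrow P$. Its source is the family of fibres $(V'_p)_{p\in P}$. Assign to it the family of spans
$$V\hookleftarrow V_p\twoheadrightarrow V'_p\qquad(p\in P).$$
Spans compose by pullback, and fibres of fibres are fibres. So this defines a symmetric monoidal functor of ordinary categories
$$\varphi\colon T\to\operatorname{Fam}(\mathbb D^{\rm op}),$$
whose target is the free finite-coproduct completion. By (F3), $\varphi$ induces a functor $\bar\varphi\colon\operatorname{Min}(X)\to\mathbb D$. It is essentially surjective, and it sends a context to the span at the marked component.

We compute its effect on mapping spaces using part 1. The space $\operatorname{Quo}(U,W)$ is the set of surjections, respectively contractions. A point of $\operatorname{Res}(V,U)$ is a quotient of $V$ with one marked fibre identified with $U$ and all other fibres singletons. For sets, this is an injection $U\hookrightarrow V$.

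For posets, it is a convex embedding of the connected poset $U$. Indeed, cover lifting forces the order on $V/U$ to be generated by that of $V$. The generated preorder is antisymmetric because $U$ is convex. It is generated by images of covers, so its covers lift. Note also that the middle term of a span in $\mathbb K_p$ is connected, since it contracts onto a connected poset.

In both cases $\bar\varphi$ sends a restriction and a quotient to the span they form. By part 1 it is fully faithful, hence an equivalence.

Finally, let $H\colon\mathbb D\to\mathcal S$. By naturality in (F3), the monoidal presheaf corresponding to $H\bar\varphi$ sends a family $(V_i)$ to $\prod H(V_i)$. It acts on the arrow above by restricting to each $V_p$ and pushing forward to $V'_p$. This is the presheaf of fibres of the decomposition space constructed in [Ca] and [CF]. ∎

### Part 3

It suffices to show that $\operatorname{Map}_{\mathcal F}(Y,\mathbf S)$ is empty or contractible for every $Y$, since then $\mathcal F_{/\mathbf S}\to\mathcal F$ is fully faithful.

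The fat nerve has a left adjoint $h$, the homotopy category, which preserves finite products. So monoidal maps $Y\to\mathbf S$ form the groupoid of symmetric monoidal functors from $hY$ to finite sets and surjections.

Let $f,g$ be two such maps lying in $\mathcal F$. Both send connected vertices to singletons. Since $Y_0$ is free, there is exactly one monoidal isomorphism $f|_{Y_0}\cong g|_{Y_0}$. It is natural with respect to connected edges, because their images have singleton codomain. Being monoidal, it is natural with respect to all edges. Thus $f$ and $g$ are uniquely isomorphic. ∎

### Part 4

Every finite homotopy type is the classifying space of a finite poset $Q$. Let $P$ be $Q$ with a new least element $\bot$ and a new greatest element $\top$. Write $a$ for the unique simplex of $\Delta^0$ in each degree. Define $X$ as the pushout of simplicial commutative monoids
$$\operatorname{Sym}(NP)\longleftarrow\operatorname{Sym}(NQ)\xrightarrow{\ \tau\mapsto\tau\otimes a\ }\operatorname{Sym}(NQ\sqcup\Delta^0).$$
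Then $X_n$ is free on the finite set $(NP_n\smallsetminus NQ_n)\sqcup NQ_n\sqcup\{a\}$. Whether a chain lies in $Q$ is determined by its endpoints, so active operators preserve each of these three sets. They are therefore equifibred, with finite discrete fibres.

The maps $NP\to X$, $NQ\to X$ and $\Delta^0\to X$ are culf, where the last two are the inclusions of generators. The only case to check is an edge $e$ of $Q\subset P$, and the subdivisions of its image $e\otimes a$ are those of $e$. Products of these three maps cover $X$, so $X$ is factorial by Lemma 2.3.

Take $c=a\in X_1$ and $d=(\bot<\top)$. In the presentation used in Lemma 3.3, an $n$-simplex of $\operatorname{Ctx}(c,d)$ is a chain $p_0\le\dots\le p_{2n+1}$ in $P$, together with a component $a$ of its image in $X$. Such a component exists exactly when the chain lies in $Q$, and it is then unique. Hence $\operatorname{Ctx}(c,d)$ is presented by $\operatorname{Sd}NQ$, and
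$$\operatorname{Map}_{\operatorname{Min}(X)}(d,c)\simeq|NQ|.\qquad∎$$

## 5. The universal base

Let $\mathcal F_*$ be the ∞-category of pairs $(X,x)$ with $X\in\mathcal F$ and $x\in X_1^c$. It has pullbacks by Proposition 2.4.

By Theorem A, the slice of $\mathcal F_*$ over $(X,x)$ consists of hereditary species $H$ over $X$ with a point of $H(x)$. By the Yoneda lemma it has an initial object
$$(I_x,\iota)\longrightarrow(X,x),$$
which corresponds to $H=\operatorname{Map}_{\operatorname{Min}(X)}(x,-)$.

Call $g\in\mathcal F_*$ *generic* if $\mathrm{id}_g$ is initial in the slice over $g$. For $g=(I,\iota)$ this says that $\iota$ is initial in $\operatorname{Min}(I)$. Each $(I_x,\iota)$ is generic, since the identity of an initial object is initial in the slice over that object.

Let $\mathcal G\subset\mathcal F_*$ be the full subcategory of generic pairs. Let $\mathcal I\subset\mathcal F$ be the full subcategory of objects underlying a generic pair.

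**Lemma 5.1.** *Every map $g\to b$ in $\mathcal F_*$ with $g$ generic is initial in the slice over $b$. Consequently $\mathcal G$ is a large ∞-groupoid, and evaluation is a natural equivalence*
$$\sum_{(I,\iota)\in\mathcal G}\operatorname{Map}_{\mathcal F}(I,X)\xrightarrow{\ \sim\ }X_1^c.\tag{5}$$

*Proof.* For any $y\to b$ we have
$$\operatorname{Map}_{/b}(g,y)\simeq\operatorname{Map}_{/g}(g,\,g\times_by)\simeq *.$$
If $b$ is also generic, then $g\to b$ and $\mathrm{id}_b$ are both initial over $b$, so $g\to b$ is an equivalence.

The fibre of (5) over $x$ is the space of generic pairs with a map to $(X,x)$. This is the space of initial objects of the slice over $(X,x)$, which is contractible. ∎

**Lemma 5.2.** *The functors $\operatorname{Map}_{\mathcal F}(I,-)$, for $I\in\mathcal I$, preserve small colimits and are jointly conservative.*

*Proof.* By (5), the functor $X\mapsto X_1^c$ lifts to a functor into spaces over $\mathcal G$. Its fibre over $(I,\iota)$ is $\operatorname{Map}_{\mathcal F}(I,X)$. Colimits in a slice are computed on underlying spaces, so the lift preserves small colimits by Proposition 2.4. Taking a fibre also preserves colimits. Joint conservativity follows from (5) and Proposition 2.4. ∎

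### Proof of Theorem C

A *sieve* is a full subcategory $\mathcal J\subset\mathcal I$ containing every object of $\mathcal I$ that maps to one of its objects. The *support* of $X\in\mathcal F$ is the sieve of those $I\in\mathcal I$ that map to $X$. By Lemma 5.1 it consists of the $I_x$, so it is essentially small.

Fix an essentially small sieve $\mathcal J$. Let $\mathcal F(\mathcal J)\subset\mathcal F$ be the full subcategory of objects with support in $\mathcal J$. The restricted Yoneda functor
$$R\colon\mathcal F\to\operatorname{Fun}(\mathcal J^{\rm op},\mathcal S)$$
has a left adjoint $\Lambda$, because $\mathcal F$ has small colimits. By Lemma 5.2, $R$ preserves colimits. The unit $\mathrm{id}\to R\Lambda$ is an equivalence on representables, hence on all presheaves. So $\Lambda$ is fully faithful.

If $I\notin\mathcal J$, then $\operatorname{Map}(I,\Lambda P)$ is a colimit of empty spaces. Thus $\Lambda$ lands in $\mathcal F(\mathcal J)$. For $X\in\mathcal F(\mathcal J)$, the counit $\Lambda RX\to X$ is inverted by every $\operatorname{Map}(I,-)$: for $I\in\mathcal J$ this is a triangle identity, and otherwise both spaces are empty. By Lemma 5.2 the counit is an equivalence. Hence
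$$\mathcal F(\mathcal J)\simeq\operatorname{Fun}(\mathcal J^{\rm op},\mathcal S).\tag{6}$$
Presheaves on $\mathcal J$ are the same as presheaves on $\mathcal I$ that are empty outside $\mathcal J$. Taking the union over all $\mathcal J$ proves the first assertion.

By (6), $\mathcal F(\mathcal J)$ has a terminal object $\mathbf U(\mathcal J)$. For any $X$, the Yoneda embedding $\operatorname{Min}(X)^{\rm op}\to\mathcal F_{/X}$ has essential image $\mathcal I_{/X}$, by Lemma 5.1. Therefore $\operatorname{Min}(\mathbf U(\mathcal J))\simeq\mathcal J^{\rm op}$.

Now repeat the construction in the next universe. Genericity of a small pair does not depend on the universe, being a condition on $\operatorname{Min}$. Also $I_x$ is small whenever $X$ is small. So $\mathcal I$ is an essentially small sieve in the larger universe, and $\mathbf U=\mathbf U(\mathcal I)$ has the required properties. ∎

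**Remark.** By B(3) and (6), $\mathbf S$ is terminal among the objects whose support lies in its own. This gives an intrinsic converse to Carlier's theorem. A factorial decomposition space comes from a space-valued Schmitt species if and only if each of its $I_x$ is equivalent to the decomposition space of a representable species $\mathbb S_p^+(V,-)$.

### Proof of the Gálvez–Kock–Tonks conjecture

For an edge $a$ of a decomposition space $X$, the *factorisation interval* $I(a)$ has as $n$-simplices the fibre over $a$ of the long-edge map $X_{n+2}\to X_1$. Deleting the outer vertices gives a culf map $I(a)\to X$. It sends the distinguished edge $a_{0011}$ to $a$.

Write $U$ for the decomposition space of intervals of [GKT3]. We use the following results from §§3–5 of that paper.

**(G1)** $U$ is a large complete decomposition space. Its edges are the intervals with their chosen endpoints, that is, the stretched maps $\Delta^1\to A$. The factorisation interval is a coreflection onto these. So $U_1$ is the space of pairs $(A,a)$, with $A$ a small complete decomposition space, for which $I(a)\to A$ is an equivalence.

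**(G2)** Every complete decomposition space $X$ has a culf classifying map $X\to U$, given on edges by $a\mapsto I(a)$.

*Step 1: embedding in $\mathcal F$.* By Lemma 2.1, $X\mapsto\operatorname{Sym}X$ embeds decomposition spaces and culf maps fully faithfully in $\mathcal F$. Its image consists of the objects all of whose simplicial operators preserve connectedness.

Call an object of $\mathcal F$ *plain* if it is $\operatorname{Sym}$ of a complete decomposition space. A map in $\mathcal F$ preserves and reflects connectedness, and identifies the fibres of $s_0$. So any object mapping to a plain one is plain. Conversely, $Y$ is plain if all the $I_y$ are, since a connected simplex with long edge $y$ lifts to $I_y$. We now suppress $\operatorname{Sym}$ on plain objects.

*Step 2: the generic pairs.* Directly from the definitions,
$$\operatorname{Sd}I(a)=(\operatorname{Sd}X)_{/a},$$
with the distinguished edge corresponding to $\mathrm{id}_a$. By (F1) and the Yoneda lemma, $I(a)\to X$ is initial among pointed culf maps to $(X,a)$. Thus $I_a=I(a)$. By (G1), $U_1$ is the space of plain generic pairs. On edges, the classifying map is the map $X_1\to\mathcal G$ determined by (5), since both assign to $a$ the initial object over $(X,a)$.

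*Step 3: comparing the universal objects.* Let $\mathcal J$ be an essentially small sieve of plain objects. By Step 1, $\mathbf U(\mathcal J)$ is a small complete decomposition space. By (G2) it has a culf map
$$k_{\mathcal J}\colon\mathbf U(\mathcal J)\to U.$$
By Step 2 and (5), the fibre of $k_{\mathcal J}$ over an edge $(A,a)$ is $\operatorname{Map}_{\mathcal F}(A,\mathbf U(\mathcal J))$. This is contractible if $A\in\mathcal J$, and empty otherwise. Since $k_{\mathcal J}$ is culf, it is a monomorphism in every degree. Its image consists of the simplices whose long edge has underlying interval in $\mathcal J$.

*Step 4: contractibility.* Let $X$ be a small complete decomposition space. The space $\operatorname{Map}_{\rm culf}(X,U)$ is non-empty by (G2). Let $f,g$ be two of its points.

Choose an essentially small sieve $\mathcal J$ of plain objects containing the support of $X$ and all the intervals $f(a)$ and $g(a)$, for $a\in X_1$. This is possible because a small union of supports is an essentially small sieve. By Step 3, both $f$ and $g$ factor through $k_{\mathcal J}$, and the factors are culf by cancellation. The map
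$$\operatorname{Map}_{\rm culf}(X,\mathbf U(\mathcal J))\longrightarrow\operatorname{Map}_{\rm culf}(X,U)$$
is an inclusion of path components. Its source is contractible, since $\mathbf U(\mathcal J)$ is terminal in $\mathcal F(\mathcal J)$. Thus any two points of $\operatorname{Map}_{\rm culf}(X,U)$ lie in one contractible component. ∎

## 6. Proof of Theorem D

We work in the symmetric monoidal homotopy category of spans of spaces, and use Sweedler notation for composites there. The space $B=X_1$ is a commutative bialgebra [GKT1, §9], with comultiplication $\Delta b=b_{(1)}\otimes b_{(2)}$ and counit $\varepsilon$. In this section we write the product of $X$ as juxtaposition.

Put $X_n^\bullet=X_n\times_{X_1}D$, formed along the long edge. It is the space of connected $n$-simplices with a marked component of the initial vertex.

Let $\sigma\in X_2^\bullet$. Exactly one component $p$ of $\sigma_{01}$ contains the mark, so $\sigma_{01}=bp$ with $b\in B$ and $p\in D$. Since $X$ is operadic, the last vertex of $p$ is connected, and so is $\sigma_{12}$. The last vertex of $p$ therefore marks $\sigma_{12}$, giving $q\in D$. Define spans
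$$\Theta\colon\ D\leftarrow X_2^\bullet\xrightarrow{(b,p,q)}B\times D\times D,\qquad e\colon\ D\xleftarrow{s_0}X_0^\bullet\to *,$$
and write $\Theta x=x_B\otimes x_L\otimes x_R$.

**Lemma 6.1.** *We have*
$$\varepsilon(x_B)\,e(x_L)\,x_R=x,\qquad x_B\otimes x_L\,e(x_R)=1\otimes x,\tag{7}$$
*and, in $B\otimes D\otimes B\otimes D\otimes D$,*
$$x_B\otimes x_L\otimes x_{RB}\otimes x_{RL}\otimes x_{RR}=x_{B(1)}x_{LB}\otimes x_{LL}\otimes x_{B(2)}\otimes x_{LR}\otimes x_R.\tag{8}$$

*Proof.* Since $s_0$ is equifibred, its fibre over $bp$ is the product of its fibres over $b$ and $p$. So the left sides of (7) sum over 2-simplices with degenerate first edge and degenerate last edge, respectively. By the decomposition axioms for degeneracies, these are exactly $s_0x$ and $s_1x$. This gives (7).

The left side of (8) sums over pairs $(\sigma_{013},\sigma_{123})$ of 2-simplices agreeing on the edge $13$. Its apex is thus $X_3^\bullet$.

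The right side first chooses $\sigma_{023}$, with $\sigma_{02}=bp$. It then chooses 2-simplices $\beta$ and $\pi$ with long edges $b$ and $p$. The product is culf, so this is the same as choosing one 2-simplex $\sigma_{012}=\beta\pi$ with long edge $\sigma_{02}$. The apex is again $X_3^\bullet$.

We have $\sigma_{01}=\beta_{01}\pi_{01}$ and $\sigma_{12}=\beta_{12}\pi_{12}$, where $\pi_{12}$ is connected and marked. Hence both sides return the unmarked and marked parts of $\sigma_{01}$, then those of $\sigma_{12}$, and then the marked edge $\sigma_{23}$. ∎

Define
$$\delta x=\varepsilon(x_B)\,x_L\otimes x_R,\qquad\gamma x=e(x_L)\,x_B\otimes x_R.$$
By (7), $e$ is a two-sided counit for $\delta$, and
$$(\varepsilon\otimes1)\gamma=\mathrm{id},\qquad(1\otimes e)\gamma x=e(x)\,1_B.$$
Now apply counits to two of the five factors of (8), and simplify using (7):

| Factors | Resulting identity |
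|---|---|
| 1 and 3 | $(1\otimes\delta)\delta=(\delta\otimes1)\delta$ |
| 2 and 4 | $(1\otimes\gamma)\gamma=(\Delta\otimes1)\gamma$ |
| 1 and 4 | $(1\otimes\gamma)\delta x=x_L\otimes x_B\otimes x_R$ |
| 2 and 3 | $(1\otimes\delta)\gamma x=x_B\cdot\gamma(x_L)\otimes x_R$ |

The first two rows make $D$ a coalgebra and a $B$-comodule. Since $B$ is commutative, the last two give
$$(1\otimes\delta)\gamma=m_{13}(\gamma\otimes\gamma)\delta,$$
where $m_{13}$ multiplies the two $B$-factors. Thus $D$ is a comodule coalgebra.

If $X$ is locally finite, then $D$ is locally finite and the left legs of these spans have finite fibres. Homotopy cardinality [GKT0] turns the identities into identities of linear maps. The symmetric algebra on a comodule coalgebra over a commutative bialgebra is a comodule bialgebra [Ca, Lemma 5.2].

It remains to recover Carlier's example. For a hereditary species $H$ on $\mathbb S_p$, put
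$$\widehat H[V]=\coprod_{A\subset V}H[A].$$
For a partial surjection $f\colon V\rightharpoonup W$, let $A'=\{w:f^{-1}(w)\subset A\}$, and act through the induced partial surjection $A\rightharpoonup A'$. This is functorial, because $(gf)^{-1}(z)\subset A$ exactly when $g^{-1}(z)\subset A'$. The summands with $A=V$ form a copy of $H$.

Apply the construction to $\mathbf S^{\widehat H}$. Consider the marked edges with underlying set $A\sqcup\{*\}$, mark $*$, and structure $G\in H[A]$. The terms of $\delta$ are the partitions in which every block not containing $*$ is a singleton. The terms of $\gamma$ are the partitions having $\{*\}$ as a block. So these marked edges span a subcoalgebra and subcomodule, on which
$$\delta G=\sum_{A=A_1\sqcup A_2}G|A_1\otimes G|A_2,\qquad\gamma G=\sum_{\pi\in\Pi(A)}G|\pi\otimes G/\pi.$$
Here $\Pi(A)$ is the set of partitions of $A$, and the left factors of $\gamma$ lie in the sub-bialgebra belonging to $H$. These are Carlier's restriction coproduct and coaction. ∎
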